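# Second-order fluctuations of the perimeter and diameter of a random walk with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ and $D_n$ be the perimeter and diameter of the convex hull of a random walk $S_n$ with drift $\mu\ne0$ and finite variance. McRedmond and Wade showed that $L_n-2S_n\cdot\hat\mu$ and $D_n-S_n\cdot\hat\mu$ are $o(\sqrt n)$ in $L^2$. We find the limit laws of both remainders, and the variance asymptotics of the first, with no further moment assumption and in every dimension. This settles their conjecture that $\operatorname{Var}L_n/\log n$ converges for space-time walks: we give a necessary and sufficient condition, and the limit explicitly. For the graph of the simple symmetric random walk the limit is $0.60964\ldots$. We also prove a joint central limit theorem for the lengths of the concave majorant and convex minorant, solving the finite-variance case of a problem of Alsmeyer, Kabluchko, Marynych and Vysotsky.

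## 1. Introduction

Let $Z,Z_1,Z_2,\dots$ be i.i.d. in $\mathbb R^d$, $d\ge2$, and let $S_n=Z_1+\dots+Z_n$. Throughout,
$$\mathbb E|Z|^2<\infty,\qquad \mu=\mathbb EZ\ne0,\qquad m=|\mu|,\qquad \hat\mu=\mu/m.$$
Write $Z=\xi\hat\mu+\eta$ and $S_n=X_n\hat\mu+Y_n$, with $\eta,Y_n\in\mu^\perp$. Let $\Sigma$ be the covariance of $\eta$, and assume $\sigma^2=\mathbb E|\eta|^2>0$. Let $B$ be Brownian motion in $\mu^\perp$ with covariance $\Sigma$. The walk is called *degenerate* if $\xi=m$ a.s.

Let $D_n=\max_{i,j\le n}|S_i-S_j|$ and
$$L_n=\int\max_{0\le j\le n}(u\cdot S_j)\,\lambda(du),$$
where $\lambda$ is the uniform measure on the unit sphere, normalised by $\int(u\cdot x)^+\lambda(du)=2|x|$. For $d=2$, Cauchy's formula says that $L_n$ is the perimeter of the convex hull of $S_0,\dots,S_n$. In general it is twice the first intrinsic volume.

### Previous results

The following results are for $d=2$.

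Wade and Xu [12] proved a central limit theorem for $L_n$, at scale $\sqrt n$, for non-degenerate walks. McRedmond and Wade [10, Theorems 1.7–1.9] proved that
$$\frac{L_n-2X_n}{\sqrt n}\to0,\quad \frac{D_n-X_n}{\sqrt n}\to0\quad\text{in }L^2,\qquad \mathbb EL_n=2mn+\Big(\frac{\sigma^2}{m}+o(1)\Big)\log n.$$
The theory at scale $\sqrt n$ was recently extended to several walks in [3].

For degenerate walks, [10, Theorem 1.11] gives the limit law of $D_n-mn$ assuming a moment of order $p>2$, and the limit of $\operatorname{Var}D_n$ assuming $p>4$. Remark 1.12(ii) there asks whether $D_n-X_n$ has the same limit law for non-degenerate walks. Conjecture 1.13 there asserts that, for every degenerate walk,
$$\lim_{n\to\infty}\operatorname{Var}L_n/\log n\ \text{ exists in }(0,\infty).\tag{C}$$

The best results on (C) that I know of are due to Alsmeyer, Kabluchko, Marynych and Vysotsky [1]. For $Z=(1,\eta)$, write $L_n=L_n^\frown+L_n^\smile$, the sum of the lengths of the concave majorant and convex minorant. They proved a central limit theorem for each summand separately. When $\mathbb E|\eta|^3<\infty$, they showed that each summand has variance asymptotic to $\frac34\sigma^4\log n$, so that $\operatorname{Var}L_n=O(\log n)$. They also showed that $\operatorname{Var}L_n^\smile$ can otherwise grow polynomially, and suspected the same of $\operatorname{Var}L_n$. They left open (C), the joint limit law, and the limit law of $L_n$. Analogues for the concave majorant of a Lévy process are in [2].

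### New results

Put $R_n=L_n-2X_n$ and $\bar Z=Z-\mu$, and define
$$q(x)=|x|-x\cdot\hat\mu,\qquad f_k(z)=q(k\mu+z),\qquad J_n=\sum_{k=1}^n\mathbb E\big(f_k(\bar Z)+f_{n+1-k}(\bar Z)\big)^2,$$
$$c_n=\frac1m\,\mathbb E\Big[|\eta|^2\log^+\frac{n}{|\eta|^2}\Big]\sim\frac{\sigma^2}{m}\log n .$$

**Theorem 1 (perimeter).** There is $\gamma^2\in(0,\infty)$, depending only on $m$ and $\Sigma$ and given by (5) below, such that:

(a) $(R_n-c_n)/\sqrt{\log n}\Rightarrow\mathcal N(0,\gamma^2)$.

(b) $\operatorname{Var}R_n\sim\gamma^2\log n+J_n$. If $\mathbb E|Z|^3<\infty$, then $J_n$ is bounded.

(c) $\mathbb ER_n=m^{-1}\mathbb E[|\eta|^2\log^+(n/|\eta|)]+O(1)$.

(d) If $d=2$, then $\gamma^2=\kappa\sigma^4/m^2$, where
$$\boxed{\ \kappa=\frac92-\frac{\pi^2}{3}-\log2+\sum_{k\ge2}\frac1{k^2}\log\frac{k^2}{k^2-1}=0.60964\ldots\ }$$

**Theorem 2 (the conjecture).** Let the walk be degenerate, and put $T(t)=\mathbb E[|\eta|^2\min(|\eta|,t)]$. Then $\operatorname{Var}L_n\asymp\log n+T(n)$. Statement (C) holds if and only if $\ell=\lim_nT(n)/\log n$ exists and is finite. In that case
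$$\lim_{n\to\infty}\frac{\operatorname{Var}L_n}{\log n}=\gamma^2+\frac{4\ell}{3m}.$$

In particular, in the plane:

- If $\mathbb E|\eta|^3<\infty$, then (C) holds with limit $\kappa\sigma^4/m^2$.
- If $\mathbb P(|\eta|>t)\sim ct^{-3}$, then (C) holds with limit $\kappa\sigma^4/m^2+4c/m$.
- If $\mathbb P(|\eta|>t)\asymp t^{-p}$ with $2<p<3$, then $\operatorname{Var}L_n\asymp n^{3-p}$ and (C) fails.

**Theorem 3 (majorant and minorant).** Let $d=2$ and $Z=(1,\eta)$. With $\chi=\frac32-\kappa$,
$$\frac{\big(L_n^\frown-n-\frac12c_n,\ L_n^\smile-n-\frac12c_n\big)}{\sqrt{\log n}}\Rightarrow\mathcal N\left(0,\ \sigma^4\begin{pmatrix}3/4&-\chi/2\\-\chi/2&3/4\end{pmatrix}\right).$$

The marginal limits agree with [1], whose results we do not use.

**Theorem 4 (diameter).** Let $I,I'$ be copies of $-\inf_{j\ge0}X_j$, with $I,I',B$ independent. Then
$$D_n-X_n\Rightarrow\frac{|B_1|^2}{2m}+I+I',$$
and the expectations converge. For degenerate walks, $\operatorname{Var}D_n\to\operatorname{tr}(\Sigma^2)/(2m^2)$ if and only if $t^3\,\mathbb P(|\eta|>t)\to0$.

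This removes the hypothesis $p>2$ from [10, Theorem 1.11] and replaces $p>4$ by the exact condition. It also answers [10, Remark 1.12(ii)]: the limit law is that of $|B_1|^2/(2m)$ exactly when $\xi\ge0$ a.s.

Theorems 1 and 4 together sharpen the limit $L_n/D_n\to2$ of [10] to
$$\frac{mn\,(L_n/D_n-2)-c_n}{\sqrt{\log n}}\Rightarrow\mathcal N(0,\gamma^2).$$
The zero-drift results of [10] are not considered here.

**Method.** As in [12], we combine Cauchy's formula with martingale differences. The new step is Proposition 5. It splits each martingale difference into a term linear in the current step, a deterministic function of that step, and an error controlled by second moments alone.

## 2. Preliminaries

By scaling, we assume in all proofs that $m=1$. Constants $C$ depend only on $d$ and the law of $Z$, unless indicated otherwise. Put
$$\mathcal F_k=\sigma(Z_1,\dots,Z_k),\quad \bar S_j=S_j-j\mu,\quad \rho_k=\max_{j\le k}|\bar S_j|,\quad \Gamma_k=1+\rho_{k-1}/\sqrt k.$$
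We use the following standard facts.

- **(F1)** The families $(\rho_k^2/k)$ and $(\Gamma_k^2)$ are uniformly integrable. To see this, split $\bar Z$ into a bounded centred part and a centred part of small variance, and use Doob's $L^4$ and $L^2$ inequalities.
- **(F2)** A real random walk with step mean $-s<0$ and step variance $\varsigma^2$ has expected supremum at most $\varsigma^2/(2s)$ (Kingman [8]).
- **(F3)** $\mathbb P(\sup_{j\ge l}|\bar S_j|/j>s)\le C/(ls^2)$, by Kolmogorov's inequality on dyadic blocks.
- **(F4)** $\sum_k\mathbb P(\rho_k>k/2)<\infty$, by the Hsu–Robbins theorem [6] and Lévy's maximal inequality in each coordinate.

### Splitting the perimeter

Let $\mathbb S$ be the unit sphere of $\mu^\perp$. Parametrise the hemisphere $\{u\cdot\mu<0\}$ by
$$u_\theta=v\cos\theta-\mu\sin\theta,\qquad v\in\mathbb S,\quad 0<\theta\le\pi/2.$$
Then $\lambda(du)=\cos^{d-2}\theta\,d\theta\,\nu(dv)$, where $\nu$ is a finite uniform measure on $\mathbb S$. For $d=2$, it is counting measure on two points. Define
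$$F_n^v=\int_0^{\pi/2}\max_{0\le j\le n}(u_\theta\cdot S_j)\cos^{d-2}\theta\,d\theta,\qquad f_k^v(z)=\int_0^{\pi/2}(u_\theta\cdot z-k\sin\theta)^+\cos^{d-2}\theta\,d\theta.$$
For Borel $A\subseteq\mathbb S$, let $F_n^A$ and $f_k^A$ be their integrals over $v\in A$ with respect to $\nu$. Write $F_n=F_n^{\mathbb S}$.

A tilde denotes the same functional of the reversed steps $Z_n,\dots,Z_1$. Since
$$\int_{u\cdot\mu<0}u\,\lambda(du)=-2\mu,\qquad \int_{u\cdot\mu<0}|u\cdot x|\,\lambda(du)=2|x|,$$
we have
$$\int_{u\cdot\mu<0}(u\cdot x)^+\lambda(du)=q(x),\qquad f_k^{\mathbb S}=f_k,\qquad R_n=F_n+\tilde F_n.\tag{1}$$
For the last identity, use $\max_ju\cdot S_j=u\cdot S_n+\max_j(-u)\cdot(S_n-S_j)$ on the other hemisphere.

Let $z=x\mu+y$ with $y\perp\mu$. For $k\ge2|z|$,
$$f_k(z)=\frac{|y|^2}{|k\mu+z|+k+x}=\frac{|y|^2}{2k}\big(1+O(|z|/k)\big).\tag{2}$$
Since $q$ is 2-Lipschitz, it follows that for all $k$ and $z$,
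$$0\le f_k^A(z)\le f_k(z)\le\min(2|z|,\,4|z|^2/k).\tag{3}$$

### The variance functional

All paths below are continuous on $[0,1]$ and start at $0$, and $\|\cdot\|$ is the supremum norm. For a real path $\phi$ and $a>0$, put
$$w_a(\phi)=\max_{0\le t\le1}\{\phi(t)-\phi(1)+a(1-t)\},\qquad g(\phi)=\int_0^\infty e^{-2aw_a(\phi)}\,da.$$
Let $\sigma_v^2=v\cdot\Sigma v$. This is positive for $\nu$-almost every $v$, and we ignore the other $v$. For a path $\omega$ in $\mu^\perp$, put
$$g_v(\omega)=\sigma_v\,g\Big(\frac{v\cdot\omega}{\sigma_v}\Big)=\int_0^\infty e^{-2aw_a(v\cdot\omega)/\sigma_v^2}\,da,\qquad G^A(\omega)=\int_Av\,g_v(\omega)\,\nu(dv),$$
and $G=G^{\mathbb S}$. Taking $t=0$ and $t=1$ gives
$$w_a(\phi)\ge(a-\|\phi\|)^+,\qquad\text{hence}\qquad 0\le g_v(\omega)\le\sigma+\|\omega\|.\tag{4}$$
By dominated convergence, $G^A$ is continuous. Also $G(-\omega)=-G(\omega)$, so $\mathbb EG(B)=0$. For general $m$, define
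$$\gamma^2=2m^{-2}\,\mathbb E\big[G(B)\cdot\Sigma G(B)\big].\tag{5}$$

This is finite by (4). To see that it is positive, take $\omega(t)=tx$ with $x\neq0$ in the range of $\Sigma$. Then $w_a(v\cdot\omega)=(a-v\cdot x)^+$, so $g_v(\omega)>g_{-v}(\omega)$ whenever $v\cdot x>0$. Thus $x\cdot G(\omega)>0$, and $G(\omega)\notin\ker\Sigma$. Since $\omega$ is in the support of $B$ and $G$ is continuous, $\gamma^2>0$.

Finally, let $\omega_k$ be the piecewise linear path with
$$\omega_k(j/k)=Y_{\min(j,k-1)}/\sqrt k,\qquad 0\le j\le k.$$
It is $\mathcal F_{k-1}$-measurable, $1+\|\omega_k\|\le\Gamma_k$, and $\omega_k\Rightarrow B$ by Donsker's theorem. For a continuous $\mu^\perp$-valued functional $h$ of at most linear growth, define the martingale
$$N_n(h)=\sum_{k=1}^n\frac{\eta_k\cdot h(\omega_k)}{\sqrt k}.$$

## 3. The main expansion

**Proposition 5.** For each Borel $A\subseteq\mathbb S$,
$$F_n^A-\mathbb EF_n^A=N_n(G^A)+\sum_{k=1}^n\big(f_k^A(\bar Z_k)-\mathbb Ef_k^A(\bar Z)\big)+\mathcal E_n^A,\qquad \mathbb E(\mathcal E_n^A)^2=o(\log n).$$

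*Proof.* Fix $v$ with $\sigma_v>0$, and define $\mathcal E_n^v$ in the same way from $F_n^v$, $vg_v$ and $f_k^v$. We show that $\mathbb E(\mathcal E_n^v)^2$ is $o(\log n)$, and is at most $C(1+\log n)$ uniformly in $v$. The proposition then follows by Cauchy–Schwarz and dominated convergence in $v$.

**Step 1: the martingale differences.** Write $s=\sin\theta$, so that $2\theta/\pi\le s\le\theta$. For $1\le k\le n$, set
$$M_k=\max_{0\le j\le k}u_\theta\cdot S_j,\qquad M'=\max_{k\le j\le n}u_\theta\cdot(S_j-S_k),$$
$$\Lambda=M_{k-1}-u_\theta\cdot S_{k-1}+s,\qquad V=\Lambda-M'.$$
Splitting the maximum at time $k$ gives
$$M_n=M_{k-1}+(u_\theta\cdot\bar Z_k-V)^+.$$
We have $\Lambda-ks=M_{k-1}-u_\theta\cdot\bar S_{k-1}$ and $0\le M_{k-1}\le\rho_{k-1}$. Together with (F2), this gives
$$|\Lambda-ks|\le2\rho_{k-1},\qquad \mathbb EM'\le C/\theta.\tag{6}$$
For $z\in\mathbb R^d$, define
$$\psi_{n,k}(z)=\int_0^{\pi/2}\mathbb E\big[(u_\theta\cdot z-V)^+-(-V)^+\,\big|\,\mathcal F_{k-1}\big]\cos^{d-2}\theta\,d\theta,$$
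$$e_{n,k}(z)=\psi_{n,k}(z)-f_k^v(z)-k^{-1/2}(v\cdot z)\,g_v(\omega_k).$$
Since $\mathcal F_{k-1}$, $Z_k$ and $M'$ are independent,
$$\mathbb E[F_n^v\mid\mathcal F_k]-\mathbb E[F_n^v\mid\mathcal F_{k-1}]=\psi_{n,k}(\bar Z_k)-\mathbb E[\psi_{n,k}(\bar Z_k)\mid\mathcal F_{k-1}].$$
Hence $\mathcal E_n^v$ is the sum of the martingale differences $e_{n,k}(\bar Z_k)-\mathbb E[e_{n,k}(\bar Z_k)\mid\mathcal F_{k-1}]$, and
$$\mathbb E(\mathcal E_n^v)^2\le\sum_{k=1}^n\mathbb E\,e_{n,k}(\bar Z_k)^2.\tag{7}$$

**Step 2: a bound for all $z$.** We claim that, uniformly in $v$,
$$|e_{n,k}(z)|\le C|z|\,\Gamma_k/\sqrt k.\tag{8}$$
By (4), it suffices to bound $\psi_{n,k}-f_k^v$. Put $r=|z|$, $y=u_\theta\cdot z$ and $\delta=|V-ks|\le2\rho_{k-1}+M'$. Then
$$(y-V)^+-(-V)^+-(y-ks)^+=\int_0^y\big(\mathbf 1\{t>V\}-\mathbf 1\{t>ks\}\big)\,dt.$$
This has absolute value at most $\min(r,\delta)$, and it vanishes if $r+\delta\le ks$. Its absolute value is therefore at most
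$$\min(r,\delta)\,\mathbf 1\{ks<2r\}+r\,\mathbf 1\{ks<2\delta\}.$$

The first term vanishes unless $\theta<\pi r/k$. By (6), its conditional expectation is at most
$$2\rho_{k-1}+\min(r,C/\theta)\le2\rho_{k-1}+C\sqrt{r/\theta}.$$
Integrating over $0<\theta<\pi r/k$ gives at most $Cr\Gamma_k/\sqrt k$.

For the second term, put $\theta_0=4\pi\Gamma_k/\sqrt k$. If $\theta\ge\theta_0$, then $ks\ge8\rho_{k-1}$, so $ks<2\delta$ forces $M'>ks/4$. By (6), this has conditional probability at most $C/(k\theta^2)$. The second term thus contributes at most
$$r\theta_0+Cr/(k\theta_0)\le Cr\Gamma_k/\sqrt k.$$
This proves (8).

**Step 3: the limit for fixed $z$.** We claim that
$$\sqrt k\,e_{n,k}(z)\to0\ \text{ in probability whenever }k\to\infty\text{ and }n/k\to\infty.\tag{9}$$
First, $f_k^v(z)\le\pi|z|^2/k$, so this term is negligible. Substituting $\theta=a/\sqrt k$ gives $\sqrt k\,\psi_{n,k}(z)=\int_0^\infty p_{n,k}(a)\,da$, where
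$$p_{n,k}(a)=\cos^{d-2}\theta\int_0^{u_\theta\cdot z}\mathbb P(M'>\Lambda-t\mid\mathcal F_{k-1})\,dt$$
for $\theta\le\pi/2$, and $p_{n,k}(a)=0$ otherwise.

Fix $a>0$. We have the classical heavy-traffic limit
$$M'/\sqrt k\Rightarrow\sup_{t\ge0}(v\cdot B_t-at),$$
and the right side is exponential with rate $2a/\sigma_v^2$. Indeed, Donsker's theorem handles the first $lk$ steps for any fixed $l$. By (F3), the probability that $u_\theta\cdot S_j>0$ for some $j\ge lk$ is at most $C/(la^2)$. As the limit law is continuous, the distribution functions converge uniformly.

Next, $\Lambda=\max_{j<k}\{u_\theta\cdot(\bar S_j-\bar S_{k-1})+(k-j)s\}$ and $|u_\theta-v|\le\theta$, so
$$\big|\Lambda/\sqrt k-w_a(v\cdot\omega_k)\big|\le2\theta\,\Gamma_k+\sqrt k\,\theta^3.$$
Consequently, for fixed $K$,
$$p_{n,k}(a)-(v\cdot z)\,e^{-2aw_a(v\cdot\omega_k)/\sigma_v^2}\to0\quad\text{uniformly on the event }\{\Gamma_k\le K\}.\tag{10}$$

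On this event, $\Lambda-t\ge\sqrt k\,(2a/\pi-2K-|z|)$ for $|t|\le|z|$. Also $\mathbb EM'\le C\sqrt k/a$. Markov's inequality and (4) therefore bound both terms in (10) by $C_{K,z}\min(1,a^{-2})$. So we may integrate (10) over $a$. Since $(\Gamma_k)$ is tight, (9) follows.

**Step 4: summation.** By (8), (9) and (F1), $k\,\mathbb Ee_{n,k}(z)^2$ is at most $C|z|^2$ and tends to zero in the regime of (9). Integrate $z$ against the law of $\bar Z$. This shows that $k\,\mathbb Ee_{n,k}(\bar Z_k)^2$ is at most $C$, and that for each $\varepsilon>0$ there is $K$ such that it is at most $\varepsilon$ when $K\le k\le n/K$. Both required bounds now follow from (7). ∎

## 4. Proof of Theorem 1(a)–(c)

**Lemma 6.** Let $h$ be continuous and of at most linear growth, and put $s_h^2=\mathbb E[h(B)\cdot\Sigma h(B)]$. Then
$$\frac{\mathbb EN_n(h)^2}{\log n}\to s_h^2,\qquad \frac{N_n(h)}{\sqrt{\log n}}\Rightarrow\mathcal N(0,s_h^2),$$
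and $N_n(h)-N_{\lfloor n/2\rfloor}(h)$ is bounded in $L^2$.

*Proof.* Put $\Phi=h\cdot\Sigma h$. The predictable quadratic variation of $N_n(h)$ is $\sum_{k\le n}\Phi(\omega_k)/k$, and $\mathbb E\Phi(\omega_k)\to s_h^2$ by (F1). This proves the first and last claims.

For the second claim we use the covariance argument from the almost sure central limit theorem [9]. Let $\Psi$ be bounded and Lipschitz, and let $j\le k$. Replacing $\eta_1,\dots,\eta_j$ by zero changes $\omega_k$ by at most $\rho_j/\sqrt k$ and makes it independent of $\omega_j$. Hence
$$|\operatorname{Cov}(\Psi(\omega_j),\Psi(\omega_k))|\le C_\Psi\sqrt{j/k}.$$
So $\sum_{k\le n}\Psi(\omega_k)/k$ has variance $O(\log n)$, and
$$\frac1{\log n}\sum_{k\le n}\frac{\Psi(\omega_k)}k\to\mathbb E\Psi(B)\quad\text{in }L^1.$$
Choose bounded Lipschitz functions $0\le\Psi_l\uparrow\Phi$. As $k\to\infty$, $\mathbb E(\Phi-\Psi_l)(\omega_k)\to\mathbb E(\Phi-\Psi_l)(B)$, which is small for large $l$. So the last display also holds for $\Phi$.

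The variables $(\eta_k\cdot h(\omega_k))^2\le C_h|\eta_k|^2\Gamma_k^2$ are uniformly integrable, by (F1) and independence. This gives the Lindeberg condition, and the martingale central limit theorem [5, Corollary 3.1] applies. ∎

### Proof of (b)

Put $f_{n,k}=f_k+f_{n+1-k}$, $N=N_{\lfloor n/2\rfloor}(G)$, and
$$P_n=\sum_{k=1}^n\big(f_{n,k}(\bar Z_k)-\mathbb Ef_{n,k}(\bar Z)\big).$$
By (1), Proposition 5 and Lemma 6,
$$R_n-\mathbb ER_n=N+\tilde N+P_n+o_{L^2}(\sqrt{\log n}).$$
The variables $N$ and $\tilde N$ use disjoint sets of steps, so $\operatorname{Var}(N+\tilde N)\sim\gamma^2\log n$. By (3), $\mathbb Ef_k(\bar Z)\le C/k$, so $\operatorname{Var}P_n=J_n+O(1)$.

Orthogonality of martingale differences and Cauchy–Schwarz give
$$|\operatorname{Cov}(N,P_n)|=\Big|\sum_{k\le n/2}\frac{\mathbb EG(\omega_k)\cdot\mathbb E[\eta f_{n,k}(\bar Z)]}{\sqrt k}\Big|\le\sigma\sqrt{J_n}\,\Big(\sum_{k\le n}\frac{|\mathbb EG(\omega_k)|^2}{k}\Big)^{1/2}.$$
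Since $\mathbb EG(\omega_k)\to\mathbb EG(B)=0$, this is $o(J_n+\log n)$. The same holds for $\tilde N$, because $P_n$ is invariant under reversal. Hence $\operatorname{Var}R_n\sim\gamma^2\log n+J_n$.

Finally, (3) gives $\sum_kf_k(z)^2\le C|z|^3$, so $J_n\le C\,\mathbb E|\bar Z|^3$. ∎

### Proof of (c)

Kac's identity [7] states that $\mathbb E\max_{0\le j\le n}u\cdot S_j=\sum_{k\le n}\mathbb E(u\cdot S_k)^+/k$. Integrating it using (1), as in [11], gives $\mathbb EF_n=\sum_{k\le n}\mathbb Eq(S_k)/k$. We show that
$$\mathbb EF_n=\sum_{k\le n}\mathbb Ef_k(\bar Z)+O(1).\tag{11}$$

Let $Q(x)=\mathbb E|x+\bar Z|-|x|$, so that $0\le Q\le\mathbb E|\bar Z|$. Then $\mathbb Ef_k(\bar Z)=Q(k\mu)$, and telescoping gives
$$\mathbb Eq(S_k)=\sum_{j=0}^{k-1}\mathbb EQ(k\mu+\bar S_j).$$
For $x\ne0,-z$, the gradient in $x$ of $|x+z|-|x|-z\cdot x/|x|$ has norm at most $C|z|^2/|x|^2$. This follows from Taylor's theorem when $|z|\le|x|/2$, and from the bound $2+|z|/|x|$ otherwise. Since $\mathbb E\bar Z=0$, the function $Q$ is $Ck^{-2}$-Lipschitz on the ball of radius $k/2$ about $k\mu$. Therefore
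$$\big|\mathbb Eq(S_k)/k-Q(k\mu)\big|\le Ck^{-3/2}+C\,\mathbb P(\rho_k>k/2).$$
This is summable by (F4), which proves (11).

By (2), for $z=x\mu+y$ and $t\ge\max(1,2|z|)$,
$$2\sum_{t<k\le n}f_k(z)=|y|^2\log^+(n/t)+O(|y|^2).\tag{12}$$
Take $t=1+2|z|$. The terms $f_k(z)$ with $k\le t$ sum to at most $2|z|t$. Replacing $t$ by $|y|$ in the logarithm costs at most $|y|^2\log(t/|y|)\le|y|t$. Both errors are integrable at $z=\bar Z$. Since $\mathbb ER_n=2\mathbb EF_n$, (c) follows. ∎

### Proof of (a)

By Borel–Cantelli, almost surely $1+|\bar Z_k|^2<k$ for all large $k$. By (3),
$$\sum_k\mathbb E\big[f_k^A(\bar Z)^2;\,1+|\bar Z|^2<k\big]\le C\,\mathbb E|\bar Z|^2.$$
Thus the sums
$$\sum_{k\le n}\Big(f_k^A(\bar Z_k)-\mathbb E\big[f_k^A(\bar Z);\,1+|\bar Z|^2<k\big]\Big)$$
are tight. Proposition 5 and Lemma 6 now give
$$F_n^A=c_n^A+N_{\lfloor n/2\rfloor}(G^A)+o_{\mathbb P}(\sqrt{\log n}),\tag{13}$$
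where
$$c_n^A=\mathbb EF_n^A-\sum_{k\le n}\mathbb E\big[f_k^A(\bar Z);\,1+|\bar Z|^2\ge k\big].$$
Apply (11), and then (12) with $t=1+|z|^2$. Since $|y|^2\log(t/|y|^2)\le t$, we obtain
$$2c_n^{\mathbb S}=c_n+O(1).\tag{14}$$
Hence $R_n-c_n=N+\tilde N+o_{\mathbb P}(\sqrt{\log n})$. As $N$ and $\tilde N$ are independent, Lemma 6 proves (a). ∎

## 5. The planar constant

Let $W$ be a standard real Brownian motion, and recall that $\chi=\frac32-\kappa$.

**Lemma 7.** $\mathbb Eg(W)^2=3/8$ and $\mathbb E[g(W)g(-W)]=\chi/4$.

*Proof.* For $\epsilon=\pm$ and $a>0$, let $M^\epsilon(a)=\sup_{t\ge0}(\epsilon W_t-at)$, which is exponential with rate $2a$. Put
$$H_t^\epsilon(a)=\exp\Big(-2a\max_{s\le t}\{\epsilon(W_s-W_t)+a(t-s)\}\Big).$$
The conditional expectation of $M^\epsilon(a)$ given $(W_s)_{s\le t}$ is
$$\max_{s\le t}(\epsilon W_s-as)+H_t^\epsilon(a)/(2a).$$
Itô's formula for this $L^2$-bounded martingale gives
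$$M^\epsilon(a)=\frac1{2a}+\epsilon\int_0^\infty H_t^\epsilon(a)\,dW_t.$$
By Brownian scaling, the families $(H_t^\pm(a))_a$ and $(H_1^\pm(a\sqrt t))_a$ have the same joint law. Also $g(\epsilon W)=\int_0^\infty H_1^\epsilon(a)\,da$. The Itô isometry and Tonelli's theorem therefore give
$$\begin{aligned}\epsilon\int_0^\infty\operatorname{Cov}\big(M^+(1),M^\epsilon(b)\big)\,db&=\int_0^\infty\!\!\int_0^\infty\mathbb E\big[H_1^+(\sqrt t)\,H_1^\epsilon(b\sqrt t)\big]\,db\,dt\\&=2\,\mathbb E[g(W)g(\epsilon W)].\end{aligned}\tag{15}$$
To compute the covariances, we use the standard formula for the time $\tau$ at which $W$ first hits the line $x+at$:
$$\mathbb E\big[e^{-2c(a+c)\tau};\,\tau<\infty\big]=e^{-2(a+c)x},\qquad c,x\ge0.\tag{16}$$

**Equal signs.** Let $a<b$, and let $\tau$ be the hitting time of $y+bt$. By (16), $\mathbb P(\tau<\infty)=e^{-2by}$ and $\mathbb E[\tau\mid\tau<\infty]=y/b$. At time $\tau$, the process $W_t-at$ is at its running maximum $y+(b-a)\tau$. By the strong Markov property,
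$$\mathbb E[M^+(a)M^+(b)]=\int_0^\infty e^{-2by}\Big(y+\frac{(b-a)y}{b}+\frac1{2a}\Big)dy=\frac{2b-a}{4b^3}+\frac1{4ab}.$$
So for $\epsilon=+$, the left side of (15) equals
$$\int_0^1\frac{2-b}{4}\,db+\int_1^\infty\frac{2b-1}{4b^3}\,db=\frac34.$$

**Opposite signs.** We use Doob's two-line formula [4], and recall its derivation. Let $p_r^\pm(x,y)$ be the probability that $W$ makes $r$ alternating visits to the lines $x+at$ and $-y-bt$, where counting starts at its first visit to the upper ($+$) or lower ($-$) line. Put
$$\alpha_k=ka+(k-1)b,\qquad \beta_k=(k-1)a+kb.$$
Then
$$p_{2k-1}^+=e^{-2\alpha_k(kx+(k-1)y)},\qquad p_{2k}^+=e^{-2k(\beta_{k+1}x+\beta_ky)},$$
and $p_r^-$ is obtained by exchanging $(a,x)$ with $(b,y)$. These formulas follow by induction from
$$p_{r+1}^+(x,y)=\mathbb E\big[p_r^-(0,\,x+y+(a+b)\tau);\,\tau<\infty\big],$$
where $\tau$ is as in (16), on taking $c=\beta_k$ and $c=k(a+b)$ in turn.

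The number of alternations is a.s. finite, so inclusion–exclusion gives
$$\mathbb P\big(M^+(a)>x,\ M^-(b)>y\big)=\sum_{r\ge2}(-1)^r(p_r^++p_r^-).$$
Integrating over $x,y>0$, with absolute convergence, we get
$$4\,\mathbb E[M^+(a)M^-(b)]=\sum_{k\ge1}\frac1{k^2}\Big(\frac1{\alpha_k\alpha_{k+1}}+\frac1{\beta_k\beta_{k+1}}\Big)-\sum_{k\ge1}\frac1{k(k+1)}\Big(\frac1{\alpha_{k+1}^2}+\frac1{\beta_{k+1}^2}\Big).$$

Set $a=1$, subtract $4\,\mathbb EM^+(1)\,\mathbb EM^-(b)=1/b$, and integrate over $b$. The first term of the first sum, combined with $-1/b$, gives
$$\int_0^\infty\Big(\frac1{2+b}-\frac2{1+2b}\Big)db=-2\log2.$$
For the remaining terms,
$$\int_0^\infty\frac{db}{\alpha_k\alpha_{k+1}}=\int_0^\infty\frac{db}{\beta_k\beta_{k+1}}=\log\frac{k^2}{k^2-1}\quad(k\ge2),$$
$$\int_0^\infty\frac{db}{\alpha_{k+1}^2}=\int_0^\infty\frac{db}{\beta_{k+1}^2}=\frac1{k(k+1)}\quad(k\ge1).$$
Since $\sum_{k\ge1}k^{-2}(k+1)^{-2}=\pi^2/3-3$, we obtain
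$$4\int_0^\infty\operatorname{Cov}\big(M^+(1),M^-(b)\big)\,db=-2\log2+2\sum_{k\ge2}\frac1{k^2}\log\frac{k^2}{k^2-1}-2\Big(\frac{\pi^2}3-3\Big)=-2\chi.$$
Now (15) completes the proof. ∎

**Proof of Theorem 1(d).** For $d=2$, write $\mathbb S=\{v,-v\}$ and $B=\sigma Wv$. Then $G(B)=\sigma(g(W)-g(-W))v$. By (5) and Lemma 7,
$$\gamma^2=2\sigma^4\Big(\frac34-\frac\chi2\Big)=\kappa\sigma^4.\qquad∎$$

**Proof of Theorem 3.** Use superscripts $\pm$ for $A=\{(0,\pm1)\}$. Let $(l_i,h_i)$ be the edge vectors of the concave majorant. Their slopes decrease, so
$$F_n^+=\sum_i\int_0^{\pi/2}(h_i\cos\theta-l_i\sin\theta)^+\,d\theta=\sum_{i:\,h_i>0}\Big(\sqrt{l_i^2+h_i^2}-l_i\Big).$$
The same vectors are the edges of the convex minorant of the reversed walk, so $\tilde F_n^-$ is the corresponding sum over $h_i<0$. Arguing likewise for the minorant, we get
$$L_n^\frown=n+F_n^++\tilde F_n^-,\qquad L_n^\smile=n+F_n^-+\tilde F_n^+.$$
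By Lemmas 6 and 7 and the Cramér–Wold device, the pair
$$\big(N_{\lfloor n/2\rfloor}(G^+),\,N_{\lfloor n/2\rfloor}(G^-)\big)/\sqrt{\log n}$$
has a centred Gaussian limit with variances $3\sigma^4/8$ and covariance $-\chi\sigma^4/4$. The pair for the reversed walk is an independent copy. Finally, $c_n^++c_n^-=c_n/2+O(1)$ by (14). The theorem follows from (13). ∎

## 6. Proof of Theorem 2

Here $X_n=n$, so $\operatorname{Var}L_n\sim\gamma^2\log n+J_n$ by Theorem 1(b). It remains to compare $J_n$ with $T(n)$.

For $z\perp\mu$ with $|z|=r>0$, we have $f_k(z)=r\varphi(k/r)$, where $\varphi(t)=\sqrt{1+t^2}-t$. This function is decreasing and at most $\min(1,1/t)$. The substitution $t=\sinh x$ gives $\int_0^\infty\varphi^2=2/3$. Put
$$\mathcal J_n(r)=\sum_{k\le n}\big(f_k(z)+f_{n+1-k}(z)\big)^2,\qquad \mathcal U_n(r)=r^3\min\big(n/r,\sqrt{r/n}\big).$$
We claim that
$$\mathcal J_n(r)=\tfrac43r^2\min(r,n)+O\big(r^2+\mathcal U_n(r)\big).$$
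For $n\le r$, this follows from $\mathcal J_n(r)\le4nr^2=4\,\mathcal U_n(r)$. For $n>r$, use
$$\tfrac23r^3-r^2\le\sum_{k\ge1}f_k(z)^2\le\tfrac23r^3,\qquad \sum_{k>n/2}f_k(z)^2\le Cr^4/n.$$
By Cauchy–Schwarz, these also bound the cross terms $\sum_kf_k(z)f_{n+1-k}(z)$ by $Cr^3\sqrt{r/n}$, and the claim follows.

With $U_n=\mathbb E\,\mathcal U_n(|\eta|)\le T(n)$, we have shown that
$$J_n=\tfrac43T(n)+O(1+U_n).\tag{17}$$
Keeping only the terms $k\le\min(r,n)$ gives $\mathcal J_n(r)\ge\varphi(1)^2r^2(\min(r,n)-1)$. Hence $1+J_n\asymp1+T(n)$, which proves $\operatorname{Var}L_n\asymp\log n+T(n)$.

**Sufficiency.** Suppose $T(n)/\log n\to\ell<\infty$. For $K\ge4$ and $t>0$,
$$\min(t,t^{-1/2})\le K^{-1/4}\min(1,t)+2\big(\min(1,Kt)-\min(1,t/K)\big).$$
Indeed, the first term on the right suffices when $t>\sqrt K$, and the second suffices otherwise. Take $t=n/|\eta|$, multiply by $|\eta|^3$ and take expectations. This gives
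$$U_n\le K^{-1/4}T(n)+2\big(T(Kn)-T(n/K)\big).$$
As $K$ is arbitrary, $U_n=o(\log n)$. By (17), $J_n/\log n\to4\ell/3$.

**Necessity.** Suppose (C) holds. Then $J_n/\log n$ has a finite limit $\ell'$, and $T(n)=O(\log n)$. Splitting the sum at $i=r$ gives $\sum_{i\le n}\mathcal U_i(r)/i\le Cr^2\min(r,n)$. Hence
$$\sum_{i\le n}U_i/i=O(\log n).$$
Fix $\varepsilon\in(0,1)$. For large $n$, there are therefore integers $n_-\in[n^{1-\varepsilon},n]$ and $n_+\in[n,n^{1+\varepsilon}]$ with $U_{n_\pm}\le C/\varepsilon$. By (17),
$$\tfrac43T(n_\pm)=(\ell'+o(1))\log n_\pm.$$
Since $T(n_-)\le T(n)\le T(n_+)$ and $\varepsilon$ is arbitrary, $T(n)/\log n\to3\ell'/4$.

For general $m$, passing from $Z$ to $Z/m$ divides $\operatorname{Var}L_n$ and $\gamma^2$ by $m^2$, and divides $\ell$ by $m^3$. This gives the stated formula. ∎

## 7. Proof of Theorem 4

Let $I_n=-\min_{0\le j\le n}X_j$. The width of the walk in the direction of the drift is
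$$\Delta_n=\max_{i,j\le n}|X_j-X_i|=X_n+I_n+\tilde I_n\ge n-\rho_n.$$
Clearly $\Delta_n^2\le D_n^2\le\Delta_n^2+4\rho_n^2$. Treating the cases $\rho_n\le n/2$ and $\rho_n>n/2$ separately gives
$$0\le D_n-\Delta_n\le\min(2\rho_n,\,4\rho_n^2/n).\tag{18}$$
Both $I_n$ and $\tilde I_n$ are stochastically dominated by $I$, which is integrable by (F2). With (F1) and (18), this shows that $D_n-X_n$ is uniformly integrable.

**The limit law.** Suppose $i\le j$ and $|S_j-S_i|\ge\Delta_n$. Then $j-i+2\rho_n\ge n-\rho_n$, so $i\le3\rho_n$ and $j\ge n-3\rho_n$.

Put $l=\lfloor n^{2/3}\rfloor$. With probability tending to one, $3\rho_n\le l$. On that event, every such pair satisfies
$$|Y_j-Y_i-Y_n|\le\delta_n:=\max_{k\le l}|Y_k|+\max_{k\le l}|Y_n-Y_{n-k}|=o_{\mathbb P}(\sqrt n).$$
Apply this to a pair attaining $\Delta_n$ and to a pair attaining $D_n$. We get
$$\big((|Y_n|-\delta_n)^+\big)^2\le D_n^2-\Delta_n^2\le(|Y_n|+\delta_n)^2.$$
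Since $(D_n+\Delta_n)/n\to2$ in probability,
$$D_n-X_n=\frac{|Y_n|^2}{2n}+I_n+\tilde I_n+o_{\mathbb P}(1).$$

Because $X_j\to\infty$ a.s., with probability tending to one $I_n$ and $\tilde I_n$ agree with the same quantities computed from the first $l$ and the last $l$ steps, respectively. Also $Y_n=Y_{n-l}-Y_l+o_{\mathbb P}(\sqrt n)$. These three blocks of steps are independent, so the limit law follows from the central limit theorem. Uniform integrability gives convergence of the means.

**The variance.** Let the walk be degenerate, so that $\Delta_n=n$. The limit law has variance $\operatorname{tr}(\Sigma^2)/2$. Since the laws and means converge, $\operatorname{Var}D_n$ converges to this value if and only if $(D_n-n)^2$ is uniformly integrable.

Suppose it is uniformly integrable. Then $n^2\,\mathbb P(D_n>2n)\to0$. As $D_n\ge\max_{k\le n}|\eta_k|$, this forces $n^3\,\mathbb P(|\eta|>2n)\to0$, which is the stated tail condition.

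Conversely, suppose $t^3\,\mathbb P(|\eta|>t)\to0$. Integrating the tail gives
$$n^{-1}\,\mathbb E[|\eta|^4;|\eta|\le n]\to0,\qquad n\,\mathbb E[|\eta|^2;|\eta|>n]\to0.\tag{19}$$
Fix $K$ and let $n>K$. Split $\eta$ into its restrictions to $\{|\eta|\le K\}$, $\{K<|\eta|\le n\}$ and $\{|\eta|>n\}$, and centre each part. Let $\rho_{n,1},\rho_{n,2},\rho_{n,3}$ be the maximal norms of the three resulting walks up to time $n$. By (18),
$$(D_n-n)^2\le C\big(\rho_{n,1}^4/n^2+\rho_{n,2}^4/n^2+\rho_{n,3}^2\big).$$
The first term is bounded in $L^2$ for fixed $K$, since its steps are bounded. By Doob's inequalities, the other two terms have total expectation at most
$$C\Big(\big(\mathbb E[|\eta|^2;|\eta|>K]\big)^2+n^{-1}\,\mathbb E[|\eta|^4;|\eta|\le n]+n\,\mathbb E[|\eta|^2;|\eta|>n]\Big).$$
By (19), this tends to zero as $n\to\infty$ and then $K\to\infty$. Hence $(D_n-n)^2$ is uniformly integrable. ∎
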